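\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\Zs}{\mathcal Z}

\title{A finite form of Weil's positivity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Without assuming the Riemann hypothesis, we study the consequences of
positivity of the Weil quadratic form on a single interval $(-a,a)$,
a condition involving only the primes up to $X=e^{2a}$.
We prove, with effective constants, that it forces every zeta zero of height
at most $(4\pi-\varepsilon)X$ to lie within $\exp(-\kappa X/\log X)$ of the
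critical line. The spectral measures of the local self-adjoint differentiation
operators then reproduce these zeros, with their multiplicities, to the same
accuracy. Positivity also excludes zeros of real part at least
$1/2+\varepsilon$ up to height $X^2$.
A suitable lower bound for the smallest eigenvalue implies that all zeros
up to a given height are simple and exactly on the line.
Under standard conjectures, we show that the constant $4\pi$ is sharp and
determine each low eigenvalue up to a factor $O(\log X)$.
\end{abstract}

\maketitle

\section{Introduction}\label{section_1}

For the Riemann zeta function $\zeta(s)$, put
\[
 \xi(s):=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s),\qquad \Xi(z):=\xi(1/2-iz).
\]
We write $\Zs$ for the set of distinct zeros $\gamma$ of $\Xi$ and $m_\gamma$
for their multiplicities, so that the nontrivial zeros of $\zeta$ are
$\rho=1/2-i\gamma$. With $\widehat u(z):=\int_\R u(x)e^{izx}dx$, the Weil
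quadratic form is
\begin{equation}\label{eq_101}
 Q_W(u,v):=\sum_{\gamma\in\Zs}m_\gamma\,\widehat u(\gamma)\,
 \overline{\widehat v(\bar\gamma)},\qquad Q_W(u):=Q_W(u,u).
\end{equation}
By the explicit formula, its restriction to $C_c^\infty(-a,a)$ depends only on
the archimedean place and on the prime powers up to
\[
 X:=e^{2a}.
\]
The closure of this restriction is the form of a self-adjoint operator $A_a$
on $L^2(-a,a)$ with discrete spectrum
$\lambda_a=\lambda_{a,0}\le\lambda_{a,1}\le\cdots$ (\cite{CCM25,Su26a}).
Weil's criterion \cite{We52,Yo92} says that the Riemann hypothesis (RH) holds
if and only if $\lambda_a\ge0$ for \emph{every} $a$.

For $\lambda<\lambda_a$, Suzuki \cite{Su26a} completed $C_c^\infty(-a,a)$ with
respect to $Q_W(u)-\lambda\|u\|_2^2$ and constructed the self-adjoint extensions
$\overline\D_{a,\theta}$ of $i\,d/dx$ on the resulting space. If $u_t$ is the
vector of this space representing $u\mapsto\widehat u(t)$, we call
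\begin{equation}\label{eq_102}
 \mu_{a,\theta,\lambda}:=\sum_{t\in\sigma(\overline\D_{a,\theta})}
 \|u_t\|^{-2}\,\delta_t
\end{equation}
the spectral measure of the extension. In \cite{Su26b}, he proved under RH that,
for $\lambda=0$ and $\theta=\pi$, each eigenvalue converges to a point of $\Zs$
as $a\to\infty$.

Both Weil's criterion and this convergence theorem use positivity on all
intervals at once. The introduction of \cite{Su26a} asks whether positivity for
one fixed $a$ has an arithmetic meaning, for instance in terms of primes.
Our main result shows that it contains RH up to height about $4\pi X$, apart
from an extremely small error.

\begin{theorem}\label{thm_1}
For $0<\varepsilon<1$, there are effectively computable constants $a_0$ and
$\kappa>0$ with the following property. Suppose that $\lambda_a\ge0$ for one
value $a\ge a_0$, and put
\[
 T:=(4\pi-\varepsilon)X,\qquad \eta:=\exp(-\kappa X/\log X).
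\]
\begin{enumerate}
\item Every zero $\rho$ with $|\Im\rho|\le T$ satisfies $|\Re\rho-1/2|\le\eta$.
\item Let $\lambda<\lambda_a$, $|\lambda|\le X^5e^{-4\pi X}$, and
$\theta\in[0,2\pi)$. If $\varphi$ is supported in $[-T,T]$, is bounded by $1$,
and has Lipschitz constant at most $1$, then
\[
 \Bigl|\int_\R\varphi\,d\mu_{a,\theta,\lambda}
 -\sum_{\gamma\in\Zs}m_\gamma\,\varphi(\Re\gamma)\Bigr|\le\eta .
\]
\item Every zero $\rho$ with $|\Im\rho|\le X^2$ satisfies
$|\Re\rho-1/2|<\varepsilon$.
\end{enumerate}
\end{theorem}

Effectivity is part of the content. If RH fails, then $\lambda_a<0$ for large
$a$, so (1) and (3) would be empty with an ineffective $a_0$. Our constants
do not depend on the position of any hypothetical zero.

Taking a tent function in (2), we see that every zero of height at most $T-1$
has an eigenvalue of $\overline\D_{a,\theta}$ within $2\eta$ of its ordinate.
Thus a single local operator approximates about $2X\log X$ positive ordinates
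simultaneously, and its weights record the multiplicities. The only hypothesis
is positivity on the interval where the operator is defined.
For the primes, we obtain information far beyond those entering the form.

\begin{corollary}\label{cor_1}
Under the hypotheses of Theorem~\ref{thm_1},
\[
 \sum_{n\le x}\Lambda(n)-x\ll
 \begin{cases}x^{1/2}\log^2x&(2\le x\le X^2),\\
 x^{1/2+\varepsilon}\log^2x&(2\le x\le X^4),\end{cases}
\]
with effective implied constants independent of $a$.
\end{corollary}

The second result replaces positivity by a lower bound for $\lambda_a$.
The conclusion then becomes exact and includes simplicity.

\begin{theorem}\label{thm_2}
There are effectively computable constants $a_1$ and $C_1$ such that, if
$a\ge a_1$, $1\le H\le X$, and
\begin{equation}\label{eq_103}
 \lambda_a\ge C_1H^4X^{1/2}(\log X)\,e^{-4\pi X},
\end{equation}
then every zero with $|\Im\rho|\le H$ is simple and lies on the critical line.
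In particular, if
$\limsup_{a\to\infty}\lambda_ae^{4\pi X}/(X^{1/2}\log X)=+\infty$,
then RH holds and all zeros are simple.
\end{theorem}

The third result shows that \eqref{eq_103} is expected to hold with $H$ close
to $X$. Let $k:=\frac12\sum_{\gamma\in\Zs}(m_\gamma-1)\in\{0,1,\dots,\infty\}$.
For $\alpha\ge0$, consider the hypothesis
\begin{equation}\label{eq_104}
 \sum_{\substack{0<\Im\rho\le U\\ \rho\ \mathrm{simple}}}|\zeta'(\rho)|^{-2}
 \ll U^{1+\alpha}.
\end{equation}

\begin{theorem}\label{thm_3}
Fix an integer $n\ge0$. The following hold for all large $a$.
\begin{enumerate}
\item Unconditionally, for each fixed integer $0\le l\le k$,
\[
 \lambda_{a,n}\le C_{n,l}\,X^{2n-4l+9/2}(\log X)\,e^{-4\pi X}.
\]
\item If RH and \eqref{eq_104} hold and $k<\infty$, then
\[
 \lambda_{a,n}\gg X^{2n-4k+9/2-\alpha}\,e^{-4\pi X}.
\]
\end{enumerate}
\end{theorem}

The weak Mertens conjecture implies RH, $k=0$, and \eqref{eq_104} with
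$\alpha=1$ (\cite[Section~14.29]{Ti86}). It therefore implies the last
hypothesis of Theorem~\ref{thm_2}. Gonek's conjecture \cite{Go89} gives
$k=\alpha=0$, and then \eqref{eq_103} holds with $H\asymp X(\log X)^{-1/4}$.
In that case $\lambda_{a,n}$ agrees, up to a factor $O(\log X)$, with
$X^{2n+9/2}e^{-4\pi X}$. By Fuchs' formula \cite{Fu64}, this is the order of the
concentration defect of the prolate function of index $2n+4$ and parameter
$2\pi X$.

The last result describes the sensitivity of the local form at each height.
For $c>0$, define
\begin{equation}\label{eq_105}
 \omega_c(\tau):=\sqrt{c^2-\tau^2}-|\tau|\arccos\frac{|\tau|}c\quad(|\tau|\le c),
 \qquad \omega_c(\tau):=0\quad(|\tau|\ge c),
\end{equation}
and set $\Omega(t):=\omega_{2\pi X}(t/2)$. This function decreases from
$2\pi X$ at $t=0$ to $0$ at $t=4\pi X$.

\begin{theorem}\label{thm_4}
The following hold for all large $a$.
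\begin{enumerate}
\item If $\lambda_a\ge0$, then every zero off the critical line with
$|\Im\rho|\le4\pi X$ satisfies $|\zeta'(\rho)|\le X^Ce^{-\Omega(\Im\rho)}$.
Here $C$ and the threshold for $a$ are effective.
\item Assume RH, $k=0$, and \eqref{eq_104} for some $\alpha$. Then there is a
constant $C'$ with the following property. Let $0<\gamma'<\gamma''\le X^2$ be
consecutive zeros, let $x=(\gamma'+\gamma'')/2$, and let
$0<\delta\le X^{-C'}e^{-\Omega(x)}$. If the points $\pm\gamma',\pm\gamma''$ in
\eqref{eq_101} are replaced by the four points $\pm x\pm i\delta$, the resulting
form is still nonnegative on $C_c^\infty(-a,a)$.
\end{enumerate}
\end{theorem}

Above height $4\pi X$, therefore, zeros can be moved off the line by a fixed
negative power of $X$ without destroying positivity. In this sense the constant
$4\pi$ in Theorem~\ref{thm_1}(1) is sharp. The modified set is not claimed to
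come from an $L$-function.

The threshold is twice the height $2\pi X$ at which the density of the zeros
reaches the Nyquist density $a/\pi$. It is visible in existing computations.
For $X=3$ we have $4\pi X=37.69\ldots$, and the error in
\cite[Table~1]{Su26b} reaches $1$ at the zero $37.58\ldots$. For $X=13$, the
value of $e^{-2\Omega}$ at the fiftieth zero is about $10^{-3}$, the error
reported in \cite{CCM25}.
\medskip

Yoshida \cite{Yo92} and Bombieri \cite{Bo00} initiated the study of the
localized form. The usual proof that positivity implies RH fixes a zero off the
line and lets the support grow. To our knowledge, no uniform relation between
the support and the height was known. For Li's criterion, finite versions were
studied by Brown \cite{Br05} and Paloj\"arvi \cite{Pa18}.

Connes and Consani \cite{CC23} discovered the very small eigenvalues of $A_a$
and their numerical agreement with prolate defects; see also
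\cite{CCM25,ACL26}. Connes and Kastoris \cite{CK26} proved an upper bound for
$\lambda_a$ in terms of the prolate defect of index $4$, and the case $n=l=0$ of
Theorem~\ref{thm_3}(1) should be compared with their result. The lower bounds and
the dependence on multiplicities appear to be new. Zhu \cite{Zh26} obtained
certified bounds for small $a$ and proposed an empirical law amounting to
$-\log\lambda_a\sim2\pi^2X$. Under the hypotheses of Theorem~\ref{thm_3}(2), the
constant is $4\pi$ instead. We do not prove positivity on any new interval, and
we have not computed $a_0$, $a_1$ or $C_1$.

The proofs rest on the two functions
\[
 \Xi(z)\,I_{-iz/2}(2\pi X)\qquad\text{and}\qquad K_{iz/2}(2\pi X)/\Xi(z),
\]
where $I_\nu$ and $K_\nu$ are the modified Bessel functions. After smoothing, the
first is the Fourier transform of a function on $[-a,a]$, up to an error of
polynomial size. It vanishes on $\Zs$, whether or not RH holds, and has size
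about $|\zeta|e^{\Omega}$ elsewhere. This forces every positive measure
representing the local form to concentrate near $\Zs$. The second function gives
an interpolation formula at the zeros, from which the lower bounds follow.

Several ingredients are borrowed. Truncating a function whose transform is
divisible by $\Xi$ is the idea of \cite{CC23}; our choice amounts to using the
Kaiser window \cite{KS80} in place of a prolate function. The comparison of
$\Xi$ with $K_{iz/2}$ goes back to P\'olya \cite{Po26}, and related expansions
over the zeros were studied by Burnol \cite{Bu04}. Proposition~\ref{prop_3_2}
follows the classical remainder formula for Gaussian quadrature, and the proof of
Theorem~\ref{thm_1}(3) adapts Littlewood's deduction of the Lindel\"of hypothesis
from RH.
\medskip

Section~\ref{section_2} collects facts on the local form and on Bessel functions.
Section~\ref{section_3} constructs the test functions and compares the local
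measures with $\Xi'/\Xi$. Theorem~\ref{thm_1} and its corollary are proved in
Section~\ref{section_4}. Section~\ref{section_5} contains the remaining
unconditional results, and Section~\ref{section_6} the conditional ones.

\section{Preliminaries}\label{section_2}

We always take $a$ large. RH is assumed only in Section~\ref{section_6}.
The letter $C$ denotes a positive constant which may change at each occurrence.

\subsection{Notation and basic facts}\label{section_2_1}

Unless otherwise stated, $z=t+iy$ and $s=1/2-iz$. We put
$F^\sharp(z):=\overline{F(\bar z)}$. The set $\Zs$ is symmetric about both axes,
and its points satisfy $|\Im\gamma|<1/2$ and $|\Re\gamma|>14$. There are
$O(\log(2+|t|))$ zeros, with multiplicity, in $|\Re\gamma-t|\le1$.
Stirling's formula gives
\begin{equation}\label{eq_201}
 |\Xi(z)|\asymp(1+|t|)^{3/4+y/2}e^{-\pi|t|/4}\,|(s-1)\zeta(s)|\qquad(0\le y\le1),
\end{equation}
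and $\Xi(z)\ll(1+|t|)^Ce^{-\pi|t|/4}$ in every fixed horizontal strip. Let
\[
 d(z):=\min\{1/2,\ \operatorname{dist}(z,\R\cup\Zs)\}.
\]
For $|t|\ge2$ and $0\le y\le1$, we have
$\log|\zeta(s)|=\sum_{|\Re\gamma-t|\le1}m_\gamma\log|z-\gamma|+O(\log|t|)$
by \cite[Theorem~9.6(B)]{Ti86}. Hence
\begin{equation}\label{eq_202}
 |(s-1)\zeta(s)|\ge d(z)^{C\log X}\qquad(|t|\le4\pi X,\ 0<y\le1).
\end{equation}

Let $W(g):=\sum_\gamma m_\gamma\widehat g(\gamma)$, so that
$Q_W(u,v)=W(u*\widetilde v)$ with $\widetilde v(x)=\overline{v(-x)}$.
We use two cases of the explicit formula
(\cite[Section~1]{Su26a}, \cite[Section~3]{CCM25}).
For $g\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq_203}
 W(g)=\int_0^\infty g(x)\Bigl(2\cosh\frac x2-\frac{e^{x/2}}{2\sinh x}\Bigr)dx
 -\sum_n\frac{\Lambda(n)}{\sqrt n}\,g(\log n).
\end{equation}
For $u\in C_c^\infty(-a,a)$, the pole and prime terms are
$O(\sqrt X\|u\|_2^2)$ by the Cauchy--Schwarz inequality, and so
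\begin{equation}\label{eq_204}
 Q_W(u)=\frac1{2\pi}\int_\R|\widehat u(t)|^2\log(2+|t|)\,dt+O(\sqrt X\|u\|_2^2).
\end{equation}

Fix an even nonnegative $\phi_0\in C_c^\infty(-1/20,1/20)$ with integral $1$, and
put $S:=\widehat{\phi_0}$. Then $S(0)=1$ and
\begin{equation}\label{eq_205}
 S(z)\ll_N(1+|z|)^{-N}e^{|y|/20},\qquad \Re S(z)\ge\tfrac12\quad(|t|\le20).
\end{equation}
Suppose that $f$ is smooth on $[-a,a]$ and zero outside. For $0<r<1/2$, the
function
\begin{equation}\label{eq_206}
 \widehat f((1-r)z)\,S(raz)
\end{equation}
is the transform of an element of $C_c^\infty(-a,a)$. As $r\to0$ it tends to
$\widehat f$, and it is $O((1+|z|)^{-1})$ in $|y|\le1$, uniformly in $r$.
By dominated convergence, $f$ lies in the form domain of $A_a$, and
\eqref{eq_101} is valid for such functions.

\subsection{Measures representing the local form}\label{section_2_2}

We say that a positive measure $\mu$ on $\R$ \emph{represents} $Q_W-\lambda$ if
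\[
 Q_W(u)-\lambda\|u\|_2^2=\int_\R|\widehat u|^2\,d\mu\qquad(u\in C_c^\infty(-a,a)).
\]
The measures \eqref{eq_102} have this property. Indeed, for $\lambda<\lambda_a$
the operator $i\,d/dx$ has deficiency indices $(1,1)$, and the eigenspace of its
adjoint at $t\in\R$ is $\C u_t$ (\cite[Section~6]{Su26a}; see also
\cite[Section~3.1]{Su26b}). These facts do not require RH. The graph norm of
the minimal operator dominates the $H^1$-norm, and $H_0^1(-a,a)$ embeds
compactly into the completed space by \eqref{eq_204}. Since the extension
enlarges the domain of the closure by one dimension, it has compact resolvent.
The vectors $u_t$ with $t\in\sigma(\overline\D_{a,\theta})$ thus form an
orthogonal basis, and the assertion is Parseval's identity.

\begin{lemma}\label{lem_2_1}
Let $\mu$ represent $Q_W-\lambda$, where $|\lambda|\le1$. Then
\begin{equation}\label{eq_207}
 \mu([t,t+1])\ll\log(2+|t|)
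\end{equation}
with an absolute constant. If $V$ is entire and
$V(z)=O((1+|z|)^{-2}e^{2a|y|})$, then
\begin{equation}\label{eq_208}
 \sum_{\gamma}m_\gamma V(\gamma)-\frac\lambda{2\pi}\int_\R V(t)\,dt=\int_\R V\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The choice $u(x)=e^{-itx}\phi_0(x)$ gives \eqref{eq_207}. Hence
$g\mapsto W(g)-\lambda g(0)-\int\widehat g\,d\mu$ is a distribution. By
polarization it vanishes on $u*\widetilde v$ for $u,v\in C_c^\infty(-a,a)$.
Letting $v$ approach a point mass at $x_0\in(-a,a)$, we see that it vanishes on
$(-a-x_0,a-x_0)$. These intervals cover $(-2a,2a)$. This proves \eqref{eq_208}
for transforms of elements of $C_c^\infty(-2a,2a)$. The general case follows from
the regularization \eqref{eq_206}, the Paley--Wiener theorem, and dominated
convergence.
\end{proof}

\subsection{Bessel functions of complex order}\label{section_2_3}

The integral representations, recurrences and Wronskian used below are in
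\cite[Sections~3.7, 3.71, 6.16, 6.22]{Wa44}. For $0<\tau<c$, we have
$\partial_\tau\omega_c=-\arccos(\tau/c)$ and $0\le\partial_c\omega_c\le1$.

\begin{lemma}\label{lem_2_2}
Let $c$ be large and $\nu=\sigma+i\tau$. Put $q:=c+|\tau|$ and
$Y:=\exp(\pi|\tau|/2+\omega_c(\tau))$.
\begin{enumerate}
\item[(a)] If $|\sigma|\le2$, then $I_\nu(c)\ll q^CY$ and $K_\nu(c)\ll q^CY^{-1}$.
\item[(b)] If $0\le\sigma\le1/2$, then $|I_\nu(c)|\gg q^{-C}Y$ and
$|K_\nu(c)|+|K_{\nu+1}(c)|\gg q^{-C}Y^{-1}$.
\item[(c)] If $U\ge1$, then
$\int_{-U}^Ue^{\pi|\tau|}|K_{1/2+i\tau}(c)|^2d\tau\ll U/c$.
\item[(d)] For real $\tau$, we have $|\tau^2-c^2|\,e^{\pi|\tau|}K_{i\tau}(c)^2\ll q$.
\item[(e)] If $|\tau|\le c/2$, then $K_{i\tau}(c)\gg c^{-1/2}e^{-c-\pi|\tau|/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By conjugation we may assume $\tau\ge0$. In
$K_\nu(c)=\frac12\int_\R e^{-c\cosh w+\nu w}dw$, move the path to
$\Im w=\pi/2-\beta$, where $0<\beta\le\pi/2$. This gives
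\begin{equation}\label{eq_209}
 e^{-i\nu(\pi/2-\beta)}K_\nu(c)=\frac12\int_\R
 e^{-c\sin\beta\cosh x-ic\cos\beta\sinh x+\sigma x}\,e^{i\tau x}\,dx,
\end{equation}
and hence
\begin{equation}\label{eq_210}
 e^{\pi\tau/2}|K_\nu(c)|\le e^{\beta\tau}K_\sigma(c\sin\beta).
\end{equation}

(a) Take for $\beta$ the larger of $\arccos\min(\tau/c,1)$ and $1/q$. Then
$\beta\tau-c\sin\beta=-\omega_c(\tau)+O(1)$. The bound for $K_\nu$ follows from
$K_\sigma(x)\ll(1+x^{-2})e^{-x}$. For $I_\nu$, use
\[
 I_\nu(c)=\frac1{2\pi i}\int_{\infty-\pi i}^{\infty+\pi i}e^{c\cosh w-\nu w}\,dw .
\]
Deform the path into the segment joining $\pm i(\pi/2+1/q)$ and two horizontal
rays. At a point $w=iv$ of the segment, the integrand has modulus
$e^{c\cos v+\tau v}\le eY$. The rays contribute
$O(e^{\pi\tau/2}K_2(c\sin(1/q)))$.

(b) We have $I_\nu K_{\nu+1}+I_{\nu+1}K_\nu=1/c$, so the bound for $K$ follows
from (a). Put $r_j:=\Re(I_{\nu+j}\overline{I_{\nu+j+1}})$. The recurrence for
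$I_\nu$ gives
\[
 r_j-r_{j+1}=\frac{2(\sigma+j+1)}c\,|I_{\nu+j+1}|^2,
\]
and $r_j\to0$. Thus $r_0\ge(2/c)|I_{\nu+1}|^2$, which implies
$|I_{\nu+1}|\le(c/2)|I_\nu|$. The Wronskian and (a) now give the bound for $I_\nu$.

(c) Plancherel's theorem applied to \eqref{eq_209} yields
\[
 \int_\R e^{(\pi-2\beta)\tau}|K_{1/2+i\tau}(c)|^2d\tau
 =\pi K_1(2c\sin\beta)\le\frac\pi{2c\sin\beta}.
\]
Take $\beta=1/U$.

(d) If $\tau<c$, use \eqref{eq_210} with $\cos\beta=\tau/c$ and
$K_0(x)\ll x^{-1/2}e^{-x}$. If $\tau\ge c$, the real function
$v(x)=K_{i\tau}(e^x)$ satisfies $v''=(e^{2x}-\tau^2)v$. Therefore
$v'^2+(\tau^2-e^{2x})v^2$ is nonincreasing. Its limit at $-\infty$ is
$\tau^2|\Gamma(i\tau)|^2=\pi\tau/\sinh\pi\tau$, and we evaluate at $x=\log c$.

(e) Take $\sigma=0$ and $\cos\beta=\tau/c$ in \eqref{eq_209}. The oscillating
factor is $e^{-i\tau(\sinh x-x)}$. Replacing it by $1$ gives an integral of order
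$c^{-1/2}e^{-c\sin\beta}$, with error $O(c^{-1}e^{-c\sin\beta})$. Thus
$K_{i\tau}(c)\asymp c^{-1/2}Y^{-1}$. Finally,
$\log Y=c+\int_0^\tau\arcsin(v/c)\,dv\le c+\pi\tau/6$.
\end{proof}

For $\sigma\ge1/2$, the integrals of Poisson and Basset give
\[
 I_\nu(c)\ll\frac{e^c(c/2)^\sigma}{|\Gamma(\nu+1/2)|},\qquad
 K_\nu(c)\ll(2/c)^\sigma|\Gamma(\nu+1/2)|.
\]
Put $c_\pm:=2\pi e^{2a\pm2/X}=2\pi X+O(1)$, so that
$\omega_{c_\pm}(t/2)=\Omega(t)+O(1)$. If $\nu=-iz/2$ and $y\ge1$, then
$|\Xi(z)|\asymp|z|^2\pi^{-y/2}|\Gamma(\nu+1/4)|$. Consequently, for $y\ge1$ and
$j\in\{-1,0,1\}$,
\begin{equation}\label{eq_211}
 \Xi(z)I_{-iz/2}(c_-)\ll_a|z|^2e^{(a-1/X)y},\qquad
 \frac{K_{j-iz/2}(c_+)}{\Xi(z)}\ll_a|z|\,e^{-(a+1/X)y}.
\end{equation}
The case $j=-1$ follows from the other two by the recurrence for $K_\nu$.

\section{Preparations for the proofs}\label{section_3}

\subsection{Test functions that almost vanish at the zeros}\label{section_3_1}

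Let $R$ be a rational function such that $\Xi R$ is entire. With $c=c_-$, define
\begin{equation}\label{eq_301}
\begin{aligned}
 \Psi_R(z)&:=\Xi(z)R(z)S(z/X)\,I_{-iz/2}(c),\\
 D_R(z)&:=\Xi(z)R(z)S(z/X)\bigl(I_{-iz/2}(c)-I_{iz/2}(c)\bigr)\\
 &\phantom{:}=\frac{2i}\pi\,\Xi(z)R(z)S(z/X)\sinh(\pi z/2)\,K_{iz/2}(c).
\end{aligned}
\end{equation}
By Lemma~\ref{lem_2_2}(a), both are entire and rapidly decreasing in $|y|\le1$.
Let $\psi_R$ be the inverse Fourier transform of $\Psi_R$, and put
$f_R:=\psi_R\mathbf 1_{[-a,a]}$. Then $f_R$ depends linearly on $R$ and belongs
to the form domain of $A_a$.

\begin{proposition}\label{prop_3_1}
Suppose that, for some $B>0$ and $r\ge0$,
\begin{equation}\label{eq_302}
 |R(t-i)|\le BX^r\quad(|t|\le2X),\qquad |R(t-i)|\le B(|t|/X)^r\quad(|t|\ge2X).
\end{equation}
Then $\widehat{f_R}(z)=\Psi_R(z)-e^{iaz}E_R(z)$ for $|y|\le3/4$, where
\begin{equation}\label{eq_303}
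 \sup_{|y|\le3/4}|E_R(z)|^2+\sum_{\gamma\in\Zs}m_\gamma|E_R(\gamma)|^2
 \ll_rB^2X^{7/2}\log X .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq_205} and \eqref{eq_211}, we have
$\Psi_R(z)\ll_{a,R}|z|^{-2}e^{ay}$ for $y\ge1$. Moving the path of Fourier
inversion upward shows that $\psi_R$ vanishes on $(-\infty,-a]$. The function
$\Psi_R-D_R$ satisfies the reflected bound for $y\le-1$, so its inverse transform
vanishes on $[a,\infty)$. It follows that
\[
 E_R(z)=\int_0^\infty\psi_R(a+x)e^{izx}\,dx,
\]
and that $\psi_R$ agrees with the inverse transform of $D_R$ on $[a,\infty)$.

On the line $y=-1$, evenness of $\Xi$ and \eqref{eq_201} give
\[
 |D_R(t-i)|^2\ll_N(1+|t|)^{9/2}\,|R(t-i)|^2\,(1+|t|/X)^{-N}\,
 e^{\pi|t|/2}|K_{1/2+it/2}(c)|^2 .
\]
Since $\Omega(2X)>4X$, Lemma~\ref{lem_2_2}(a) shows that this is $O(B^2e^{-X})$
for $|t|\le2X$. On dyadic ranges with $|t|\ge2X$ we use Lemma~\ref{lem_2_2}(c).
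The result is
\[
 \int_\R(1+t^2/X^2)\,|D_R(t-i)|^2\,dt\ll B^2X^{9/2}.
\]
As $e^{2a}=X$, Plancherel's theorem yields
\begin{equation}\label{eq_304}
 \int_0^\infty\bigl(|\psi_R(a+x)|^2+X^{-2}|\psi_R'(a+x)|^2\bigr)e^{2x}\,dx
 \ll B^2X^{7/2}.
\end{equation}
Hence both $|E_R(z)|^2$ and $\int_\R|E_R(t+iy)|^2dt$ are $O(B^2X^{7/2})$ for
$|y|\le3/4$.

For $|\Re\gamma|\le X^2$, bound $|E_R(\gamma)|^2$ by the mean of $|E_R|^2$ over
the disc of radius $1/4$ about $\gamma$. Each point lies in $O(\log X)$ of these
discs, counted with multiplicity, so these zeros contribute
$O(B^2X^{7/2}\log X)$. For the other zeros, integration by parts and
\eqref{eq_304} give $E_R(\gamma)\ll BX^{11/4}/|\gamma|$. Since
$\sum_{|\Re\gamma|>X^2}m_\gamma|\gamma|^{-2}\ll X^{-2}\log X$, their contribution
satisfies the same bound.
\end{proof}

The factors $e^{iaz}$ cancel in \eqref{eq_101} even at nonreal zeros, because
$e^{ia\gamma}\overline{e^{ia\bar\gamma}}=1$. Thus
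\begin{equation}\label{eq_305}
 |Q_W(f_R)|\ll_rB^2X^{7/2}\log X\qquad\text{if $\Xi R$ vanishes on $\Zs$.}
\end{equation}
On the other hand, $I_\nu(c)\sim e^c/\sqrt{2\pi c}$ uniformly for bounded $\nu$,
so that
\begin{equation}\label{eq_306}
 |\Psi_R(t)|\asymp|R(t)|\,X^{-1/2}e^{2\pi X}\qquad(-1\le t\le1).
\end{equation}

\subsection{Comparison with the logarithmic derivative}\label{section_3_2}

Let $\mu$ represent $Q_W-\lambda$, where $|\lambda|\le X^5e^{-4\pi X}$. Choose a
function $M$, holomorphic in the upper half-plane, with
\[
 \Im M(z)=\int_\R\frac{y\,d\mu(w)}{|w-z|^2},\qquad\text{and put}\qquad
 h(z):=\frac{\Xi'}{\Xi}(z)+M(z).
\]

\begin{proposition}\label{prop_3_2}
For $z\notin\Zs$ with $|t|\le4\pi X$ and $0<y\le3/4$, we have
\begin{equation}\label{eq_307}
 |(s-1)\zeta(s)|^2\,|\Im h(z)|\ll X^Ce^{-2\Omega(t)}/d(z).
\end{equation}
\end{proposition}

\begin{proof}
Take $R=1$ and omit the subscript. By \eqref{eq_201}, \eqref{eq_205} and
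Lemma~\ref{lem_2_2}(b),
\[
 |\Psi(z)|\gg X^{-C}e^{\Omega(t)}|(s-1)\zeta(s)|.
\]
It therefore suffices to prove that $|\Psi(z)|^2|\Im h(z)|\ll X^C/d(z)$.

Put $F:=\widehat f$ and $G:=FF^\sharp$. We have $\Psi^\sharp=\Psi-D$, and
$D(z)\ll X^C$ by Lemma~\ref{lem_2_2}(a). By Proposition~\ref{prop_3_1}, there is
an absolute constant $C_0$ such that $F(z)$ and $F^\sharp(z)$ both lie within
$X^{C_0}$ of $\Psi(z)$. If $|\Psi(z)|\le2X^{C_0}$, the claim follows from the
trivial bound $\Im h(z)\ll(\log X)/d(z)$. Otherwise
$|G(z)|\asymp|\Psi(z)|^2$, which we now assume.

The function $G$ is nonnegative on $\R$, and
$\sum_\gamma m_\gamma|G(\gamma)|\ll X^C$ by \eqref{eq_303}.
By Lemma~\ref{lem_2_2}(a) and $\|f\|_2\le\|\psi\|_2$, both $|G(z)|$ and
$\int_\R G(w)\,dw$ are $O(X^Ce^{4\pi X})$. Applying \eqref{eq_208} to $G$, we obtain
\begin{equation}\label{eq_308}
 \sum_\gamma m_\gamma|G(\gamma)|+\int_\R|G|\,d\mu
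 +|\lambda|\int_\R|G(w)|\,dw+|\lambda|\,|G(z)|\ll X^C .
\end{equation}
This step uses the positivity of $\mu$. Next apply \eqref{eq_208} to the entire
function
\[
 V(w):=\frac{G(w)}{G(z)(w-z)}-\frac{G(w)}{G(\bar z)(w-\bar z)}
 -\Bigl(\frac1{w-z}-\frac1{w-\bar z}\Bigr).
\]
By Hadamard's factorization, the sum of the last bracket over the zeros is
$-2i\,\Im(\Xi'/\Xi)(z)$. Its integrals against $d\mu$ and $dw$ are
$2i\,\Im M(z)$ and $2\pi i$. In the first two terms, $|w-z|$ and $|w-\bar z|$ are
at least $d(z)$ for $w\in\R\cup\Zs$. Thus \eqref{eq_308} gives
$\Im h(z)\ll X^C/(|G(z)|d(z))$.
\end{proof}

\section{Proof of Theorem~\ref{thm_1}}\label{section_4}

Let $\mu$ be any measure as in Section~\ref{section_3_2}. One exists because
$\lambda_a\ge0$: we may take \eqref{eq_102} with $\lambda=-e^{-4\pi X}$.

\subsection{The zeros up to height $T$}\label{section_4_1}

We have $\Omega((4\pi-\varepsilon/4)X)=\kappa_1X$, where $\kappa_1>0$ depends only
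on $\varepsilon$. Choose $\kappa$ small in terms of $\kappa_1$. Then
\eqref{eq_202} and \eqref{eq_307} give
\begin{equation}\label{eq_401}
 |\Im h(z)|\le e^{-\kappa_1X}\qquad\text{if }
 |t|\le(4\pi-\varepsilon/4)X,\quad 0<y\le3/4,\quad d(z)\ge\eta^8 .
\end{equation}

Suppose that $\gamma\in\Zs$ satisfies $|\Re\gamma|\le T+\varepsilon X/2$ and
$\delta:=\Im\gamma>\eta^4$. There are $O(\log X)$ zeros within distance $1$ of
$\gamma$. Hence there is $r\in[\delta/8,\delta/4]$ such that no zero lies within
$2\eta^8$ of the circle $|z-\gamma|=r$. The bound \eqref{eq_401} holds within
$\eta^8$ of this circle. By the gradient estimate for harmonic functions,
$h'\ll\eta^{-8}e^{-\kappa_1X}$ on the circle. Since $M$ is holomorphic in the disc,
\[
 2\pi\le\Bigl|\oint h(z)\,dz\Bigr|=\Bigl|\oint(z-\gamma)h'(z)\,dz\Bigr|
 \ll\eta^{-8}e^{-\kappa_1X}.
\]
This is impossible for large $a$. By symmetry,
\begin{equation}\label{eq_402}
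 |\Im\gamma|\le\eta^4\qquad(\gamma\in\Zs,\ |\Re\gamma|\le T+\varepsilon X/2),
\end{equation}
which proves (1).

For (2), take $\mu=\mu_{a,\theta,\lambda}$ and $y=\eta^2$, and let
$P_y(w):=y/(\pi(w^2+y^2))$. By \eqref{eq_402}, the bound \eqref{eq_401} applies at
$t+iy$ for $|t|\le T$. It says that
\[
 \int_\R P_y(t-w)\,d\mu(w)=\sum_\gamma m_\gamma P_y(t-\gamma)+O(e^{-\kappa_1X}).
\]
For the zeros in \eqref{eq_402}, we have
$P_y(t-\gamma)=(1+O(y))P_y(t-\Re\gamma)$. The other zeros contribute
$O(y\log X)$. Multiply by $\varphi(t)$ and integrate. For real $w$, the difference
$(\varphi*P_y)(w)-\varphi(w)$ is $O(y\log(1/y))$, and it is $O(yX/w^2)$ if
$|w|\ge2T$. Using \eqref{eq_207}, we find that the difference in (2) is
$O(X^2y\log(1/y))$. This is at most $\eta$ for large $a$.

\subsection{The zeros up to height $X^2$}\label{section_4_2}

In this subsection, $s=\sigma+it$ and $\delta:=\varepsilon/12$. We use the
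following local form of the three lines theorem. Suppose that $H$ is holomorphic
and $O(X^C)$ on the rectangle $\sigma_1\le\sigma\le2$, $|t-t_0|\le\log X$, where
$1/2\le\sigma_1\le1$. If $|H|\le B_1$ on the left side and $|H|\le B_2$ on the
right side, with $X^{-C}\le B_j\le X^C$, then
\begin{equation}\label{eq_403}
 H(\sigma+it_0)\ll B_1^{1-\vartheta(\sigma)}B_2^{\vartheta(\sigma)},\qquad
 \vartheta(s):=\frac{s-\sigma_1}{2-\sigma_1}.
\end{equation}
This is the maximum principle for
$H(s)e^{(s-it_0)^2}B_1^{\vartheta(s)-1}B_2^{-\vartheta(s)}$.

Choose a smooth function $0\le\chi\le1$, supported in $[1/2,2a-1/4]$ and equal to
$1$ on $[\log2,2a-1/2]$, with derivatives bounded independently of $a$. Put
\[
 L(s):=\sum_{n\ge2}\frac{\Lambda(n)\chi(\log n)}{n^s\log n},\qquad
 Z(s):=e^{L(s)}=\sum_{n\ge1}\frac{b(n)}{n^s}.
\]
Comparison with the Euler product shows that $0\le b(n)\le1$, and that $b(n)=1$
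for $n\le X/\sqrt e$.

Let $1/2+\delta\le\sigma\le2$ and $t\ge X$, and set
$g(x)=\chi(x)x^{-1}e^{-(s-1/2)x}$. Then $\widehat g(w)\ll_\delta(1+|w-t|)^{-2}$ on
$\R$, so $W(g)=\int\widehat g\,d\mu\ll_\delta\log t$ by Lemma~\ref{lem_2_1}. After
an integration by parts, the integral in \eqref{eq_203} is $O(\sqrt X/t)$. Hence
$L(s)\ll_\delta\log t$. Since $L(2+it)\ll1$, \eqref{eq_403} gives
$L(s)\ll_\delta(\log X)^{1-\delta/2}$, and therefore
\begin{equation}\label{eq_404}
 X^{-\delta}\le|Z(s)|\le X^\delta,
\end{equation}
in the region $1/2+2\delta\le\sigma\le2$, $3X/2\le t\le3X^2$.

Now let $3X\le t\le2X^2$ and $N:=\lfloor\sqrt{t/2\pi}\rfloor+1/2$. Then
$N\le X/\sqrt e$, and Perron's formula gives
\[
 \sum_{n\le N}n^{-1/2-it}=\frac1{2\pi i}\int_{1-it/2}^{1+it/2}
 Z(\tfrac12+it+w)\,\frac{N^w}w\,dw+O(N/t).
\]
Moving the path to $\Re w=2\delta$ and using \eqref{eq_404}, we see that the sum
is $O(X^{4\delta})$. By the approximate functional equation
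\cite[Theorem~4.15]{Ti86}, $|\zeta(1/2+it)|$ is at most twice the modulus of this
sum plus $O(1)$. Thus \eqref{eq_403} gives $\zeta(s)\ll X^{4\delta}$ for
$1/2\le\sigma\le2$ and $4X\le t\le3X^2/2$.

In the same range of $t$, the function $\zeta-Z$ is $O(X^{4\delta})$ on
$\sigma=1/2+2\delta$ and $O(X^{-1})$ on $\sigma=2$. If
$1/2+\varepsilon\le\sigma\le2$ and $5X\le t\le X^2$, then
$\vartheta(\sigma)\ge\varepsilon/2$, and so
\[
 \zeta(s)-Z(s)\ll X^{4\delta-\varepsilon/2}=X^{-2\delta}.
\]
By \eqref{eq_404}, $\zeta(s)\ne0$ there. The zeros of height at most $5X$ are
covered by (1), and the symmetries of the zeros complete the proof of (3).
Every constant used in Sections~\ref{section_2}--\ref{section_4} is effective.
\hfill$\Box$

\begin{proof}[Proof of Corollary~\ref{cor_1}]
By \cite[Theorem~12.5]{MV07},
\[
 \sum_{n\le x}\Lambda(n)=x-\sum_{|\Im\rho|\le\sqrt x}\frac{x^\rho}\rho
 +O(\sqrt x\log^2x),
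\]
where the zeros are counted with multiplicity. Apply Theorem~\ref{thm_1}(1) if
$x\le X^2$, and Theorem~\ref{thm_1}(3) if $x\le X^4$.
\end{proof}

\section{Upper bounds and simplicity of the zeros}\label{section_5}

\subsection{Proof of Theorem~\ref{thm_3}(1)}\label{section_5_1}

Since $l\le k$, there is a polynomial $P$ of degree $2l$ such that $\Xi/P$ is
entire and still vanishes on $\Zs$. Let $R=p/P$, where $p$ is a polynomial of
degree at most $n$ with $\|p\|_{L^2(-1,1)}=1$. Then \eqref{eq_302} holds with
$B\asymp X^{n-2l}$ and $r=n+2l$. By \eqref{eq_305}, \eqref{eq_306} and
\eqref{eq_303},
\[
 |Q_W(f_R)|\ll X^{2n-4l+7/2}\log X,\qquad \|f_R\|_2^2\gg X^{-1}e^{4\pi X},
\]
uniformly in $p$. The functions $f_{p/P}$ span a space of dimension $n+1$, so the
min--max principle gives the assertion. \hfill$\Box$

\begin{remark}
Theorem~\ref{thm_1}(2) also applies to the ground states studied in \cite{CCM25}.
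If $\lambda_a\ge0$, we now know that $\lambda_a\le X^5e^{-4\pi X}$. By
\eqref{eq_207}, the measures \eqref{eq_102} have a vague limit point $\mu$ as
$\lambda\uparrow\lambda_a$, and $\mu$ represents $Q_W-\lambda_a$. By Fatou's lemma,
$\mu$ is supported on the zeros of $\widehat v$, for every eigenfunction $v$
belonging to $\lambda_a$. The argument of Section~\ref{section_4_1} applies to
$\mu$. Hence $\widehat v$ has a real zero within $2\eta$ of every ordinate of
modulus at most $T-1$. Neither simplicity of $\lambda_a$ nor evenness of $v$ is
needed.
\end{remark}

\subsection{Proof of Theorem~\ref{thm_4}(1)}\label{section_5_2}

There is nothing to prove for a multiple zero. By the functional equation, it
suffices to treat a simple zero $\gamma$ with $\Im\gamma>0$ and
$0<\Re\gamma\le4\pi X$. Put
\[
 R_1(z):=\frac1{z^2-\gamma^2},\qquad R_2(z):=\frac1{z^2-\bar\gamma^2},
\]
and write $f_j$, $\Psi_j$, $D_j$ for the associated functions. Both satisfy
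\eqref{eq_302} with $B=4$ and $r=0$. If $\Re\gamma\le X$, they also satisfy it with
$B=4X^{-2}$ and $r=2$. For either choice, set
\[
 N:=BX^{7/4}(\log X)^{1/2},\qquad \Theta:=e^{a\Im\gamma}.
\]

On $\Zs$, the function $\Psi_1$ vanishes except at $\pm\gamma$, where its values are
\[
 b:=\Psi_1(\gamma),\qquad b':=\Psi_1(-\gamma)=b-D_1(\gamma).
\]
Since $\Psi_2(-\bar z)=\overline{\Psi_1(z)}$, the function $\Psi_2$ vanishes on
$\Zs$ except for $\Psi_2(-\bar\gamma)=\bar b$ and
$\Psi_2(\bar\gamma)=\overline{b'}$. The four points $\pm\gamma,\pm\bar\gamma$ are
distinct. Hence \eqref{eq_101} and Proposition~\ref{prop_3_1} give
\begin{equation}\label{eq_501}
 |Q_W(f_1)|+|Q_W(f_2)|+|Q_W(f_1,f_2)-2bb'|\ll\Theta N(|b|+|b'|)+N^2 .
\end{equation}
Positivity implies $2|Q_W(f_1,f_2)|\le Q_W(f_1)+Q_W(f_2)$, so $|bb'|$ is also
bounded by the right-hand side of \eqref{eq_501}. It follows that
$\min(|b|,|b'|)\ll\Theta N$, and therefore
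\begin{equation}\label{eq_502}
 |b|+|b'|\ll\Theta N+|D_1(\gamma)|\ll\Theta N+X^Ce^{-\Omega(\Re\gamma)}
\end{equation}
by Lemma~\ref{lem_2_2}(a). In particular, $b\ll X^C$. On the other hand,
\[
 |b|=\Bigl|\frac{\Xi'(\gamma)}{2\gamma}\,S(\gamma/X)\,I_{-i\gamma/2}(c_-)\Bigr|
 \gg X^{-C}|\zeta'(\rho)|\,e^{\Omega(\Re\gamma)}
\]
by Lemma~\ref{lem_2_2}(b). This proves the assertion. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm_2}}\label{section_5_3}

Suppose that $\gamma\in\Zs$ is multiple or nonreal, with $0<\Re\gamma\le H$ and
$\Im\gamma\ge0$. Take $R_1=1/(z^2-\gamma^2)$ and $B=4X^{-2}$. We claim that
\begin{equation}\label{eq_503}
 Q_W(f_1)\ll X^{-1/2}\log X .
\end{equation}
If $\gamma$ is multiple, then $\Xi R_1$ vanishes on $\Zs$, and this is
\eqref{eq_305}. If $\gamma$ is simple and nonreal, then $\Theta\ll1$ by
Theorem~\ref{thm_1}(1), which applies because \eqref{eq_103} gives $\lambda_a>0$.
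Moreover, $\Omega(\Re\gamma)>4X$. Thus \eqref{eq_502} gives $|b|+|b'|\ll N$, and
\eqref{eq_503} follows from \eqref{eq_501}.

By \eqref{eq_306} and \eqref{eq_303}, $\|f_1\|_2^2\gg H^{-4}X^{-1}e^{4\pi X}$. Hence
\[
 \lambda_a\le Q_W(f_1)/\|f_1\|_2^2\ll H^4X^{1/2}(\log X)e^{-4\pi X},
\]
with an effective absolute constant. This contradicts \eqref{eq_103} if $C_1$ is
large enough. The last assertion follows by fixing an arbitrary $H$ and choosing
$a$ suitably. \hfill$\Box$

\section{Lower bounds and sharpness}\label{section_6}

Throughout this section we assume RH, $k<\infty$, and \eqref{eq_104}.
Constants may depend on these hypotheses. We put $c=c_+$.

\subsection{An interpolation formula}\label{section_6_1}

Let $\Delta:=\Xi/P$, where $P$ is one of the even polynomials
\begin{equation}\label{eq_601}
 \prod_{\gamma>0}(z^2-\gamma^2)^{m_\gamma-1}\qquad\text{or}\qquad
 (z^2-\gamma'^2)(z^2-\gamma''^2),
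\end{equation}
the latter in the situation of Theorem~\ref{thm_4}(2). In both cases $\Delta$ is
entire with simple real zeros. For every zero $\gamma$ of $\Delta$ and $|y|\le1$,
\begin{equation}\label{eq_602}
\begin{gathered}
 |\Delta(z)|+\Bigl|\frac{\Delta(z)}{z-\gamma}\Bigr|\ll(1+|t|)^Ce^{-\pi|t|/4},\\
 |\Delta'(\gamma)|^{-1}\ll(X+|\gamma|)^Ce^{\pi|\gamma|/4}.
\end{gathered}
\end{equation}
For the first bound, apply the maximum principle on a circle about $z$, of radius
between $1$ and $2$, at distance $\gg1$ from $\gamma$ and from the zeros of $P$.
The second follows from \eqref{eq_104}.

\begin{proposition}\label{prop_6_1}
Let $F$ be the Fourier transform of an element of $C_c^\infty(-a,a)$, and let
$j\in\{0,1\}$. Then
\begin{equation}\label{eq_603}
 F(z)K_{j-iz/2}(c)=\sum_{\Delta(\gamma)=0}F(\gamma)K_{j-i\gamma/2}(c)\,
 S\Bigl(\frac{\gamma-z}X\Bigr)\frac{\Delta(z)}{\Delta'(\gamma)(z-\gamma)} .
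\end{equation}
Consequently, for $|y|\le1$,
\begin{equation}\label{eq_604}
 |F(z)|^2\ll(X+|t|)^Ce^{2\Omega(t)}\sum_{\Delta(\gamma)=0}|F(\gamma)|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $z$ with $\Delta(z)\ne0$, and put
\[
 \Phi(w):=F(w)\,K_{j-iw/2}(c)\,S((w-z)/X)/\Delta(w).
\]
We have $F(w)=O((1+|w|)^{-N}e^{a|\Im w|})$ for every $N$. By \eqref{eq_211} and
$K_{-\nu}=K_\nu$, the function $\Phi$ decreases rapidly in $|\Im w|\ge1$. By
\cite[Theorem~9.7]{Ti86}, there are heights $U_l\to\infty$ such that
$1/\zeta(\sigma\pm iU_l)\ll U_l^C$ for $-1\le\sigma\le2$. Together with
Lemma~\ref{lem_2_2}(a), this shows that $\Phi\to0$ uniformly on the squares with
vertices $\pm U_l\pm iU_l$. The residue theorem for $\Phi(w)/(w-z)$ gives
\eqref{eq_603}, which extends to all $z$ by continuity.

For \eqref{eq_604}, we may assume $y\ge0$, since $\Delta$ is even. By
Lemma~\ref{lem_2_2}(b), we can choose $j$ with
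$|K_{j-iz/2}(c)|\gg(X+|t|)^{-C}e^{-\pi|t|/4-\Omega(t)}$. Now apply the
Cauchy--Schwarz inequality to \eqref{eq_603}, and use \eqref{eq_602},
\eqref{eq_205} and Lemma~\ref{lem_2_2}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm_3}(2)}\label{section_6_2}

Take the first polynomial in \eqref{eq_601}. Every subspace of $C_c^\infty(-a,a)$
of dimension $n+1$ contains some $u\ne0$ for which $\widehat u(z)/z^n$ is entire.
By the min--max principle, it suffices to prove that such a function satisfies
\begin{equation}\label{eq_605}
 \|u\|_2^2\ll X^{\ell}e^{4\pi X}Q_W(u),\qquad \ell:=\alpha+4k-2n-9/2 .
\end{equation}

First let $t$ be real with $|t|\le X$. Apply \eqref{eq_603} with $j=0$ to
\[
 F(z)=p(z)\,\widehat u(z)/z^n,\qquad p(z):=1-z^2/(4c^2),
\]
which is again the transform of a test function on $(-a,a)$. The factor $p$
removes the turning point of the Bessel function. Indeed,
Lemma~\ref{lem_2_2}(d) gives
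\[
 p(\gamma)^2K_{i\gamma/2}(c)^2e^{\pi|\gamma|/2}\ll X^{-1}(|\gamma|/X)^3
 \qquad(|\gamma|\ge2X).
\]
For large $a$ these zeros of $\Xi$ are simple, and by \eqref{eq_201},
\[
 |\Delta'(\gamma)|^2\asymp|\gamma|^{7/2-4k}e^{-\pi|\gamma|/2}|\zeta'(\rho)|^2 .
\]
Since $|t-\gamma|\asymp|\gamma|$, dyadic summation with \eqref{eq_104} and
\eqref{eq_205} yields
\[
 \sum_{|\gamma|\ge2X}
 \frac{p(\gamma)^2K_{i\gamma/2}(c)^2\,S((\gamma-t)/X)^2}
 {\gamma^{2n}\,\Delta'(\gamma)^2\,(t-\gamma)^2}\ll X^{\ell-1}.
\]
For $|\gamma|<2X$, we have $K_{i\gamma/2}(c)/\Delta'(\gamma)\ll X^Ce^{-4X}$ by
Lemma~\ref{lem_2_2}(a) and \eqref{eq_602}. The Cauchy--Schwarz inequality and
\eqref{eq_602} therefore give
\[
 |F(t)|^2K_{it/2}(c)^2\ll(1+|t|)^Ce^{-\pi|t|/2}X^{\ell-1}Q_W(u).
\]
As $p(t)\asymp1$, Lemma~\ref{lem_2_2}(e) shows that
\begin{equation}\label{eq_606}
 |\widehat u(t)|^2\ll(1+|t|)^Ce^{-\pi|t|/3}\,X^{\ell}e^{4\pi X}Q_W(u)
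 \qquad(|t|\le X).
\end{equation}

Next let $C_2$ be the implied constant in \eqref{eq_204}, and put
$U:=\exp(2C_2\sqrt X)$. For $|t|\ge X$ we have $2\Omega(t)\le4\pi X-X$. Thus
\eqref{eq_604} gives
\begin{equation}\label{eq_607}
 \int_{X\le|t|\le U}|\widehat u(t)|^2dt\ll U^Ce^{4\pi X-X}Q_W(u)
 \ll X^\ell e^{4\pi X}Q_W(u).
\end{equation}
Finally, $\log(2+|t|)-C_2\sqrt X\ge C_2\sqrt X$ for $|t|>U$. By \eqref{eq_204},
\begin{equation}\label{eq_608}
 \int_{|t|>U}|\widehat u(t)|^2dt\le\int_{|t|\le U}|\widehat u(t)|^2dt+O(Q_W(u)).
\end{equation}
Combining \eqref{eq_606}--\eqref{eq_608}, we obtain \eqref{eq_605}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm_4}(2)}\label{section_6_3}

Take the second polynomial in \eqref{eq_601}. For $u\in C_c^\infty(-a,a)$, put
$F=\widehat u$ and $Q_0:=\sum_{\Delta(\gamma)=0}|F(\gamma)|^2$. The value of the
modified form at $u$ is
\[
 Q_0+\sum_{w=\pm x}2\Re\bigl(F(w+i\delta)\overline{F(w-i\delta)}\bigr)
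 \ \ge\ Q_0-\frac12\sum_{w=\pm x}|F(w+i\delta)-F(w-i\delta)|^2 .
\]
By Cauchy's estimate and \eqref{eq_604}, the last sum is
$O(\delta^2X^Ce^{2\Omega(x)}Q_0)$. If $C'$ is large enough, the modified form is
therefore at least $Q_0/2\ge0$. \hfill$\Box$

\end{document}
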